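\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline F}

\title{The stationary many--server queue with Poisson arrivals:\\
an exact formula and exact moderate deviation asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The stationary distribution of a queue with $n$ servers and Poisson arrivals is classical for exponential and for constant service times. For a general service time distribution one has to rely on approximations, such as those of Tijms, van Hoorn and Federgruen \cite{TVF}, or on limit theorems. Burman and Smith \cite{BS} treated light traffic. Halfin and Whitt \cite{HW} let $n\to\infty$ with $\sqrt n(1-\rho)$ converging, $\rho$ being the traffic intensity. Their results were extended to general service times by Reed \cite{Reed} and Puhalskii and Reed \cite{PR}, and to the steady state by Aghajani and Ramanan \cite{AR}. The limits are not explicit.

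Puhalskii \cite{P23} sought tractability in the moderate deviation regime, where $b_n=\sqrt n(1-\rho)\to\infty$ and $\rho\to1$, and proved a trajectorial Large Deviation Principle (LDP) for $b_n=o(n^{1/6})$. In \cite{P25} he proved an LDP for the stationary number in the system. That theorem allows renewal arrivals. It requires that $\ln n=O(b_n^2)$, that $b_n=o(n^{1/6})$ and that the service times have moments of growing order, and its deviation function is a quasipotential, given by a variational problem over trajectories. Gamarnik and Goldberg \cite{GG} bounded the stationary tail from above and from below by functionals of independent renewal processes. These results determine, at best, the logarithm of the probability of a long queue.

This paper finds the probability itself, for Poisson arrivals. The first theorem is an identity which holds for every number of servers, every stable load and every service time distribution. It expresses the stationary distribution through Erlang's loss formula and a single busy period of a single server, in a system whose initial state is explicit. The second theorem gives the stationary tail at the moderate deviation scale, with a relative error that tends to zero, as a one--dimensional integral built from the renewal process of the service times. It holds in the entire range $1\ll b_n\ll\sqrt n$ and needs only a density and a finite variance. As consequences, the deviation function is evaluated in closed form, the lower bound of \cite{GG} is seen to have the right exponent, and the tail is shown to be asymptotically monotone in the convex order of the service times. Non--Poisson arrivals and, in the asymptotic results, fixed loads are not covered.

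The identity is obtained by readmitting, one at a time, the customers blocked in a loss system. The devices used are those of perturbation analysis, cf.\ Glasserman \cite{Gl}, and of light traffic expansions, cf.\ Reiman and Simon \cite{RS}. Equilibrium residual service times, which are an approximating assumption in \cite{TVF}, enter here exactly. The asymptotics combine the identity with the nonlinear renewal equation of \cite{Reed,P23}, the pathwise bound of \cite{GG} and the change of measure of Bahadur and Ranga Rao \cite{BR}.

Section \ref{sec:main} describes the model and states the two theorems, which are proved in Section \ref{sec:proofs}. Section \ref{sec:eval} makes the asymptotics more explicit and treats waiting times and the convex order. The two appendices concern the nonlinear renewal equation and a moment bound.

\section{The stationary distribution and its asymptotics}\label{sec:main}

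Customers arrive according to a Poisson process $A$ of rate $\lambda$ at $n$ identical servers. They wait in an unlimited room and are served in the order of arrival. The service times $\eta_1,\eta_2,\ldots$ are i.i.d., are independent of $A$ and have distribution function $F$ with $F(0)=0$. The time unit is chosen so that $E\eta_1=1$, and $\rho=\lambda/n<1$. Let
\[
\oF=1-F,\qquad F_0(x)=\int_0^x\oF(y)\,dy .
\]
The number of customers present at time $t$ is denoted by $Q(t)$. The system converges in total variation to a steady state, see Asmussen \cite[Ch.~XII]{As}. The stationary number present and the stationary waiting time are denoted by $Q_n$ and $W_n$.

Erlang's distribution for the loss system with $n-1$ servers, and the blocking probability, are
\[
q_j=\frac{\lambda^j/j!}{\sum_{i=0}^{n-1}\lambda^i/i!},\quad 0\le j\le n-1,\qquad B=q_{n-1}.
\]
The \emph{full start} system is the $n$--server queue that begins with nobody waiting and with $n$ customers in service, whose residual service times are i.i.d.\ with distribution $F_0$. Let $Q^0(t)$ be the number present in it. Let $\tau_1<\ldots<\tau_\nu$ be the service completion epochs of server $1$, up to and including the first one that leaves this server idle.

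\begin{theorem}\label{th:exact}
For every $k\ge0$,
\begin{equation}\label{eq:exact}
P(Q_n\ge k)=\sum_{k\le j\le n-1}q_j+\lambda B\,E\sum_{i=1}^{\nu}\ind{Q^0(\tau_i-)=k}.
\end{equation}
\end{theorem}

\begin{remark}
Summation over $k>n$ and Little's law give $EW_n=B\,E(\nu-1)$. For $k=n$ it follows that $P(W_n>0)$ is $\lambda B$ times the probability that all the other servers are busy when server $1$ first becomes idle.
\end{remark}

The asymptotics are stated in terms of the stationary renewal counting process $N$ with inter--renewal distribution $F$ and delay distribution $F_0$. Let $S_0=0$, $S_j=\eta_1+\ldots+\eta_j$, $U(t)=\sum_{j\ge0}P(S_j\le t)$ and $w(t)=U(t)-t$. Put
\begin{align}
v(t)&=t+\operatorname{Var}N(t)=2\int_0^tw(s)\,ds,\label{eq:v}\\
I_n(m,t)&=\sup_{\theta\ge0}\bigl(\theta m-\lambda t(e^\theta-1)-n\ln Ee^{-\theta N(t)}\bigr).\label{eq:In}
\end{align}
The relation $\sim$ means that the ratio tends to $1$.

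\begin{theorem}\label{th:asym}
Let $F$ be fixed, absolutely continuous and of finite variance. Suppose that
\[
\rho_n\to1,\qquad b_n=\sqrt n\,(1-\rho_n)\to\infty,
\]
and that integers $m_n$ satisfy $m_n/(b_n\sqrt n)\to a\in(0,\infty)$. Then
\begin{equation}\label{eq:asym}
P(Q_n\ge n+m_n)\sim\frac{(\rho_ne^{1-\rho_n})^n}{2\pi}\int_0^\infty e^{-I_n(m_n,t)}\frac{dt}{\sqrt{v(t)}}\,.
\end{equation}
In particular, $b_n^{-2}\ln P(Q_n\ge n+m_n)\to-1/2-I(a)$, where
\begin{equation}\label{eq:I}
I(a)=\min_{t>0}\frac{(a+t)^2}{2v(t)}\,.
\end{equation}
\end{theorem}

\begin{remark}
As the sequence $m_n$ is arbitrary, \eqref{eq:asym} holds uniformly when $m_n/(b_n\sqrt n)$ ranges over a compact subset of $(0,\infty)$. By Lorden's inequality, $t\le v(t)\le2tE\eta_1^2$. Hence $I$ is continuous and the set $\mathcal T$ of minimisers in \eqref{eq:I} is a nonempty compact subset of $(0,\infty)$. It is not assumed to be a singleton.
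\end{remark}

\section{Proofs of Theorems \ref{th:exact} and \ref{th:asym}}\label{sec:proofs}

Service times are attached to customers unless stated otherwise. By the Kiefer--Wolfowitz recursion, departure times are then continuous nondecreasing functions of the initial residual service times, and they do not decrease when customers are added or servers are removed.

\begin{proof}[Proof of Theorem \ref{th:exact}]
Consider a system that starts with nobody waiting and with residual service time $u$ at server $1$. Fix all the other data and define $\tau_1,\ldots,\tau_\nu$ as before. On a bounded time interval, each departure time is either a constant or $u$ plus a constant, the constants coming from a finite set. So, for all but finitely many $u$, a small change in $u$ preserves the order of events. The departures that move are exactly $\tau_1,\ldots,\tau_\nu$, because any other customer starts service on arrival or at a departure that does not move. Therefore, for any function $\phi$,
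\begin{equation}\label{eq:der}
\frac{d}{du}\int_{t_1}^{t_2}\phi(Q(s))\,ds=\sum_{i\le\nu:\ t_1\le\tau_i\le t_2}\bigl(\phi(Q(\tau_i-))-\phi(Q(\tau_i-)-1)\bigr).
\end{equation}

By Sevastyanov \cite{Se}, the stationary loss system with $n-1$ servers has $j$ customers with probability $q_j$, and their residual service times are i.i.d.\ with distribution $F_0$. Let $Q^E$ be the number present in the $n$--server queue started in that state. For $s\in[0,t]$, consider the system that operates as the loss system on $[0,s]$ and as the $n$--server queue afterwards. At time $t$ it has $Q^E(t)$ customers if $s=0$, and the number has distribution $(q_j)$ if $s=t$. As $s$ varies, its trajectory changes only when $s$ crosses an arrival blocked in the loss system.

The blocked arrivals have intensity $\lambda B$, and each finds $n-1$ residual service times that are i.i.d.\ with distribution $F_0$. Let $Q^u$ be the queue started with those residual service times and with $u$ at server $1$, where $u=0$ means that the server is idle. Telescoping over the blocked arrivals gives, for bounded $\phi$,
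\[
E\phi(Q^E(t))-\sum_jq_j\phi(j)=\lambda B\int_0^\infty E\int_0^t\bigl(\phi(Q^u(s))-\phi(Q^0_*(s))\bigr)ds\,dF(u),
\]
where $Q^0_*$ stands for $Q^u$ with $u=0$. Apply \eqref{eq:der} and Fubini's theorem. The derivative in $u$ is integrated against $\oF(u)\,du=dF_0(u)$, which produces the full start system. With $\phi(j)=\ind{j\ge k}$,
\begin{equation}\label{eq:trans}
P(Q^E(t)\ge k)=\sum_{j\ge k}q_j+\lambda B\,E\sum_{i=1}^\nu\ind{\tau_i\le t,\ Q^0(\tau_i-)=k}.
\end{equation}
It remains to let $t\to\infty$.
\end{proof}

The rest of the section assumes the hypotheses of Theorem \ref{th:asym}. The index $n$ is dropped from $\rho_n$, $b_n$ and $m_n$. Let
\[
\eps=1-\rho,\qquad\kappa=n\eps=b\sqrt n,
\]
so that $\kappa\eps=b^2$ and, eventually, $\kappa\ge\sqrt n$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line. By Theorem \ref{th:exact} and Stirling's formula,
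\begin{gather}
H(m):=E(Q_n-n-m+1)^+=\lambda B\,E\sum_{i=1}^\nu\ind{Q^0(\tau_i-)\ge n+m},\label{eq:H}\\
\lambda B\sim\sqrt{n/(2\pi)}\,(\rho e^{1-\rho})^n=\eps^{-1}e^{-(1/2+o(1))b^2}.\label{eq:B}
\end{gather}
Call a quantity \emph{minor} if it is $O(\eps^{-1}e^{-(1/2+I(a)+c)b^2})$ for some $c>0$.

The plan is as follows. Logarithmic estimates show that, up to minor terms, \eqref{eq:H} only counts epochs close to $\mathcal T$, on trajectories with no idleness after a short initial period. On such trajectories the servers act as independent renewal processes, and a change of measure shows that the initial idleness does not affect the prefactor. This gives the asymptotics of $H$, which are then differenced.

Take the stationary system on $\R$. Let $Z(t)$ be the number present in the infinite--server queue fed by the same customers, and put
\[
X=(Q-n)/\kappa,\qquad\zeta=(Z-\lambda)/\kappa.
\]
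Define $X^0$ and $\zeta^0$ similarly for the full start system, with $X^0=0$ at negative times. In $\mathbb L_2(\R\times\R_+,du\,dF(x))$, let $\chi_t(u,x)=\ind{u\le t<u+x}$ and $z_h(t)=\langle h,\chi_t\rangle$. Then $\langle\chi_s,\chi_t\rangle=r(|t-s|)$, where $r=1-F_0$ is integrable. By Lemma \ref{le:mom}, with $p=\lfloor cb^2\rfloor$,
\begin{equation}\label{eq:mom}
\Bigl\|\sup_{t\in[s,s+1]}X(t)^+\Bigr\|_p+\Bigl\|\sup_{t\in[s,s+1]}X^0(t)^+\Bigr\|_p\le C\quad\text{for all }s.
\end{equation}

\begin{lemma}\label{le:ldp}
The following hold on bounded intervals, for the uniform norm and rate $b^2$.
\begin{enumerate}
\item The process $\zeta$ obeys the LDP with deviation function $\inf\{\norm h^2/2:\,z=z_h\}$. If $s_n\to\infty$, then $(\zeta,\zeta(s_n+\cdot))$ obeys the LDP with the sum of two such functions. The process $\zeta^0$ obeys the LDP with deviation function $\inf\{\norm h^2/2:\,h\perp\chi_0,\ z=z_{\chi_0+h}\}$.
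\item The equation
\begin{equation}\label{eq:reed}
X(t)=\zeta(t)-1+\int_0^\infty X(t-s)^+\,dF(s)+e(t)
\end{equation}
holds with $e\to0$ super--exponentially in probability. The same is true of $X^0$ and $\zeta^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables $Z(t)$ are integrals of the $\chi_t$ against a Poisson measure of intensity $\lambda\,du\,dF(x)$. The finite--dimensional LDPs follow from the G\"artner--Ellis theorem, using $r(s_n)\to0$ for the pair. The arrivals and the departures of the infinite--server queue are both Poisson processes of rate $\lambda$, so $\zeta$ is $\mathbb C$--exponentially tight. This proves the first two LDPs. The full start is obtained by adding or deleting $|n-Z(0)|$ customers with i.i.d.\ residual service times. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\zeta^0$ is exponentially equivalent to $\zeta+(1-\zeta(0))r$. As $\norm{\chi_0}=1$, the contraction principle gives the third LDP.

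Let customer $j$ arrive at $\alpha_j$ and wait for $D_j$. Then
\[
Q(t)-Z(t)=\sum_j\ind{t-\alpha_j-D_j<\eta_j\le t-\alpha_j}.
\]
Condition the $j$th term on the arrival epochs and on the earlier service times. The conditional means add up to $\kappa V(t)$, where $V(t)$ is the integral in \eqref{eq:reed}. Thus $\kappa e(t)$ is a sum of martingale differences bounded by $1$, with predictable variance at most $\kappa V(t)$. By Freedman's inequality \cite{Fr}, for fixed $\delta$ and $K$,
\[
P(|e(t)|>\delta,\ V(t)\le K)\le2e^{-c\kappa}.
\]
Take a grid of mesh $\delta\eps$, which has $O(\sqrt n)$ points. Splitting the integral $V(t)$ into unit blocks, \eqref{eq:mom} and Minkowski's inequality give $\norm{\sup V}_p\le C$. They also show that the oscillation of $V$ over the cells tends to zero in $\mathbb L_p$, since translation is continuous in $\mathbb L_1$ at the density of $F$. By Markov's inequality, $\sup V$ is exponentially tight and the oscillation is super--exponentially small. So is the oscillation of $\zeta$. Finally, on a cell $[t',t'']$,
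\[
Q(t'')-(A(t'')-A(t'))\le Q(t)\le Q(t')+(A(t'')-A(t')),
\]
and no cell has more than $2\delta\kappa$ arrivals, except with probability $O(\sqrt n\,e^{-c\kappa})$. As $\kappa/b^2\to\infty$ and $\delta$ is arbitrary, part 2 follows.
\end{proof}

Let $\Gamma_{t_0}\xi$ be the solution of $x(t)=\xi(t)+\int_0^{t-t_0}x(t-s)^+dF(s)$, $t\ge t_0$, see Appendix \ref{app:ren}. The next lemma solves the variational problem and shows that optimal trajectories never return to zero.

\begin{lemma}\label{le:var}
\begin{enumerate}
\item Let $h\perp\chi_0$ and $x=\Gamma_0(z_{\chi_0+h}-1)$. If $\norm h^2/2\le I(a)$ and $x(t)\ge a$, then $\norm h^2/2=I(a)$, $t\in\mathcal T$ and $x>0$ on $(0,t]$.
\item Let $h$ and $t_0$ be arbitrary and $x=\Gamma_{t_0}(z_h-1)$. If $x(t)\ge a$ for some $t$, then $\norm h^2/2\ge1/2+I(a)$. If $x(t)\ge-\delta$ for some $t$, where $\delta>0$, then $\norm h\ge1-\delta$.
\end{enumerate}
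\end{lemma}

\begin{proof}
Let $\xi=z_{\chi_0+h}-1$ and $y(t)=\int_{[0,t]}\xi(t-s)\,dU(s)$. Set $y=U=0$ at negative times. Then $y(0)=0$ and $\xi(t)=y(t)-Ey(t-\eta_1)$. Since $\int_{[0,t]}F_0(t-s)\,dU(s)=t$, one has $y(t)=-t+\langle h,g_t\rangle$, where $g_t\perp\chi_0$ is given by
\[
g_t(u,x)=\begin{cases}\ind{u\le t}-\bigl(U(t-u-x)-EU(t-u-\eta_1)\bigr),&u>0,\\
-\bigl(U(t-u-x)-t\bigr)\chi_0(u,x),&u\le0.\end{cases}
\]
On the other hand, if $\eta^{(0)}$ is the delay of $N$ and $\eta(u)$ is the gap following a point $u$ of $N$, telescoping gives
\[
N(t)-t=\bigl(U(t-\eta^{(0)})-t\bigr)+\sum_u\bigl(U(t-u-\eta(u))-EU(t-u-\eta_1)\bigr).
\]
The summands are martingale differences and the points have unit intensity. Hence $\langle g_s,g_t\rangle=s\wedge t+\operatorname{Cov}(N(s),N(t))$ and $\norm{g_t-g_s}^2=v(t-s)$. Also, $\int(g_t-g_s)(u,x)\,dF(x)=\ind{s<u\le t}$ for $u>0$, so the $g_t-g_s$ with different $s\in[0,t)$ are not proportional.

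By the Cauchy--Schwarz inequality and \eqref{eq:I}, for $0\le s<t$,
\begin{equation}\label{eq:cs}
y(t)-y(s)\le-(t-s)+\norm h\sqrt{v(t-s)}\le a.
\end{equation}
Both inequalities can be equalities for at most one $s$. By Lemma \ref{le:stop} and optional stopping, $x(t)=E\bigl(y(t)-y((t-S_\sigma)^+)\bigr)$ for some stopping time $\sigma\ge1$. As $x(t)\ge a$, the variable $(t-S_\sigma)^+$ is almost surely equal to that $s$. The $S_j$, $j\ge1$, have no atoms, so $s=0$. Thus $\norm h^2/2=I(a)$, $t\in\mathcal T$ and $h=\bar\theta(t)g_t$, where
\[
\bar\theta(t)=(a+t)/v(t).
\]
The first order condition in \eqref{eq:I} reads $\bar\theta(t)w(t)=1$. Since $2\langle g_s,g_t\rangle=v(s)+v(t)-v(t-s)$,
\[
y'(s)=\bar\theta(t)\bigl(w(s)+w(t-s)-w(t)\bigr),\qquad 0\le s\le t.
\]
This is nonnegative because $U$ is subadditive, and it is positive near $0$ because $w$ is continuous and $w(0)=1$. So $y>0$ on $(0,t]$, and $x=y$ there by uniqueness.

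In part 2, if $z_h<1-\delta$ everywhere, then $x=z_h-1<-\delta$. As $z_h\le\norm h$, the last claim follows. If $x(t)\ge a$, there is a first time $t_1$ at which $z_h=1$, because $z_h$ is continuous and vanishes at $-\infty$. By Lemma \ref{le:stop}, $x(t)\le\Gamma_{t_1}(z_h-1)(t)$. Shift $t_1$ to $0$. Then $h=\chi_0+h'$ with $h'\perp\chi_0$, and part 1 applies to $h'$.
\end{proof}

\begin{lemma}\label{le:two}
If $s_n\to\infty$, then, in the stationary system,
\[
\limsup_{n\to\infty}b^{-2}\ln P\Bigl(Q(0)\ge n,\ \sup_{t\in[s_n,s_n+1]}Q(t)\ge n+m\Bigr)\le-1-I(a).
\]
\end{lemma}

\begin{proof}
Fix $K<1+I(a)$ and $\delta\in(0,1/3)$. On $[-L,1]$, \eqref{eq:reed} says that $X=\Gamma_{-L}(\zeta-1+f+e)$, where $f(t)=\int_{t+L}^\infty X(t-s)^+dF(s)$. Let $f_k$ be the supremum of $f$ over $[k-L,k-L+1]$, $k\ge0$. By \eqref{eq:mom}, $\norm{f_k}_p\le C\oF(k)$. Therefore, outside an event of probability $2e^{-Kb^2}$,
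\begin{equation}\label{eq:f}
\sum_{k\ge0}f_k\le C,\qquad\sum_{k\ge L/2}f_k\le\gamma_L,
\end{equation}
where $C$ does not depend on $L$ and $\gamma_L\to0$ as $L\to\infty$.

Suppose that \eqref{eq:f} holds, that $\norm h^2/2\le K$ and that $x=\Gamma_{-L}(z_h-1+f)$ satisfies $x(t)\ge-1$ for some $t\in[0,1]$. Let $\sigma$ be optimal in Lemma \ref{le:stop} and let $\mu=E\sum_{j<\sigma}\delta_{t-S_j}$. The measure $\mu$ has total mass $E\sigma$ and gives mass at most $U(1)$ to a unit interval. So $(\int z_h\,d\mu)^2\le2K\iint r(|s-s'|)\,d\mu\,d\mu\le CE\sigma$, and
\[
-1\le x(t)=\int(z_h-1+f)\,d\mu\le C\sqrt{E\sigma}-E\sigma+C.
\]
Hence $E\sigma\le C$. By Wald's identity, $P(S_\sigma\ge L/2-1)\le C/L$, so that $\int f\,d\mu\le C(\gamma_L+1/L)\le\delta$ for a large $L$, which is now fixed. Lemma \ref{le:stop} gives $\Gamma_{-L}(z_h-1)(t)\ge x(t)-\delta$.

Apply this at the origin and at $s_n$. By Lemma \ref{le:ldp}, outside an event of probability $e^{-(K-o(1))b^2}$ there are $h_1$ and $h_2$ with $(\norm{h_1}^2+\norm{h_2}^2)/2\le K$ such that $\zeta+e$ is within $\delta/U(L+1)$ of $z_{h_1}$ on the first window and, after the shift, of $z_{h_2}$ on the second. On the event in the statement, part 2 of Lemma \ref{le:var} then yields
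\[
K\ge(1-2\delta)^2/2+1/2+I(a-3\delta),
\]
which is false for small $\delta$.
\end{proof}

\begin{lemma}\label{le:hor}
For all sufficiently large $T$, the contribution to \eqref{eq:H} of the epochs $\tau_i>T+1$ is minor.
\end{lemma}

\begin{proof}
Let $P_*=e^{-(3/4+I(a))b^2}$. By Lemma \ref{le:two} and a subsequence argument, there is $T$ such that, for all large $n$, the probability in that lemma is at most $P_*$ whenever $s_n\ge T$. The same holds for the system with $n-1$ servers and the same input, at the level $m-1$. Note that $P_*^{-1/p}$ is bounded.

Let $\phi(j)=(j-n-m+1)^+$ and $\mathcal A=\{\sup_{[T,T+1]}Q\ge n+m\}$. By stationarity, $H(m)=E\int_T^{T+1}\phi(Q(t))\,dt$. By H\"older's inequality and \eqref{eq:mom}, the event $\{Q(0)\ge n\}$ contributes at most $C\kappa P_*$.

On $\{Z(0)\le n-1\}$, let $Q'$ be the $n$--server queue started at time $0$ from the state of the infinite--server queue and fed by the same later customers. Given that event, $Q'$ is distributed as $Q^E$. By \eqref{eq:trans}, $E[\int_T^{T+1}\phi(Q'(t))\,dt;\,Z(0)\le n-1]$ does not exceed the contribution to \eqref{eq:H} of the epochs $\tau_i\le T+1$. Since $Z\le Q$, it remains to bound
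\[
R=E\Bigl[\int_T^{T+1}\bigl(\phi(Q(t))-\phi(Q'(t))\bigr)dt;\ Q(0)\le n-1\Bigr].
\]
Pass from the initial state of $Q'$ to that of $Q$ by increasing the residual service times one at a time. The total increase is at most the sum $\Sigma$ of the waiting times of the customers present at time $0$. Every intermediate system lies below $Q$. So, by \eqref{eq:der}, each derivative is at most $\mathbf 1_{\mathcal A}$ times the number of completions of one server in $[T,T+1]$. Given the past, that number has exponential moments that are bounded uniformly. Truncating it at $Cb^2$ yields
\[
R\le Cb^2E[\Sigma\mathbf 1_{\mathcal A}]+P_*E\Sigma.
\]

Let $W(t)$ be the virtual waiting time. The variable $(Q_n-n)^+$ is mixed Poisson with mean $\lambda W_n$, see Haji and Newell \cite{HN}, so $\norm{\lambda W_n}_p\le C\kappa$ by \eqref{eq:mom}. In particular, $E\Sigma=\lambda EW_n(W_n+1)\le C\kappa$.

An extra customer holds at most one server. By induction on the customers, the others then start service no later than in the system with $n-1$ servers. So $\mathcal A$ for the system with an extra customer implies the event $\mathcal A'$ that the queue of the $(n-1)$--server system reaches $m-1$ in $[T,T+1]$. By Mecke's formula \cite[Ch.~4]{LP},
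\[
E[\Sigma\mathbf 1_{\mathcal A}]\le\lambda\int_0^\infty E\bigl[W(-y)\,\oF(y-W(-y))\,\mathbf 1_{\mathcal A'}\bigr]dy.
\]
If $W(-y)>0$, then the $(n-1)$--server system is full at time $-y$. Hence $P(W(-y)>0,\,\mathcal A')\le P_*$. As $\oF(y-W)\le\oF(y/2)+\min(1,4W^2/y^2)$, H\"older's inequality bounds the right--hand side by $C\kappa P_*$. Altogether, the contribution in question is at most $Cb^2\kappa P_*=Cb^4\eps^{-1}P_*$.
\end{proof}

Choose a finite union $\mathcal N$ of compact intervals in $(0,\infty)$ that contains $\mathcal T$ in its interior, and choose $\delta_0\in(0,\min\mathcal N)$, such that
\begin{equation}\label{eq:drift}
\bar\theta(t)\bigl(w(u)+w(t-u)\bigr)-1\ge c\quad\text{for }t\in\mathcal N,\ 0\le u\le\delta_0.
\end{equation}
This is possible because the left--hand side equals $\bar\theta(t)$ when $t\in\mathcal T$ and $u=0$. For $\delta\le\delta_0$, let $\omega(\delta)=\sup_{t\in\mathcal N}(U(t)-U(t-\delta))$, which tends to $0$ with $\delta$.

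From now on the full start system is realised with service times attached to servers. The residual and the successive service times of server $j$ generate a copy $N_j$ of $N$, and $A,N_1,\ldots,N_n$ are independent. If $\iota_j(t)$ is the idle time of server $j$ in $[0,t]$, then
\begin{equation}\label{eq:Y}
Q^0(t)-n=A(t)-\sum_{j=1}^nN_j(t-\iota_j(t))\ge Y(t):=A(t)-\sum_{j=1}^nN_j(t).
\end{equation}
Let $Y'=Y+N_1$ and
\[
\Delta_s(t)=\sum_{j=2}^n\bigl(N_j(t)-N_j(t-\iota_j(s))\bigr).
\]
Let $\theta=\theta_n(m,t)$ attain the supremum in \eqref{eq:In}. A Taylor expansion shows that, uniformly on compact subsets of $t>0$,
\begin{equation}\label{eq:tay}
\theta\sim\eps\bar\theta(t),\qquad I_n(m,t)=\frac{b^2(m/\kappa+t)^2}{2v(t)}+O(n\eps^3).
\end{equation}
Put $G(t)=e^{-I_n(m,t)}/(\theta\sqrt{2\pi nv(t)})$.

\begin{lemma}\label{le:fine}
Uniformly in $t\in\mathcal N$, one has $P(Y'(t)\ge m+j)\sim G(t)$ for every fixed $j$. For small $\delta$ and large $n$,
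\begin{equation}\label{eq:fine}
P\bigl(Y'(t)<m\le Y'(t)+\Delta_\delta(t)\,\big|\,N_1\bigr)\le CG(t)\bigl((1+C\omega(\delta))e^{\theta N_1(\delta)}-1\bigr),
\end{equation}
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $\tilde P$ have density proportional to $e^{\theta Y'(t)}$. Since $Ee^{-\theta N(t)}\to1$, one has $dP/d\tilde P\sim e^{-I_n(m,t)}e^{\theta(m-Y'(t))}$. Under $\tilde P$ the processes $A,N_1,\ldots,N_n$ remain independent, $A$ is Poisson of rate $\lambda e^\theta$ on $[0,t]$, and the law of each $N_j$ has density at most $2$ with respect to its original law. The variable $Y'(t)$ has mean $m+O(1)$ and variance $nv(t)(1+o(1))$, and it obeys the central limit theorem. It has an independent Poisson summand with mean of order $n$, so the local limit theorem holds too, with a uniform error $o(n^{-1/2})$. As $\theta\to0$ and $\theta\sqrt n\to\infty$,
\[
\sum_{k\ge j}e^{-\theta k}\tilde P(Y'(t)=m+k)\sim\frac1{\theta\sqrt{2\pi nv(t)}},
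\]
which is the first assertion.

The Poisson variable $A(t)-A(\delta)$ has atoms at most $C/\sqrt n$ and is independent of $\Delta_\delta(t)$ and of the rest of $Y'(t)$. So the left--hand side of \eqref{eq:fine} is at most
\[
\frac{Ce^{-I_n(m,t)}}{\sqrt n}\,\tilde E\Bigl[\sum_{k=1}^{\Delta_\delta(t)}e^{\theta k}\,\Big|\,N_1\Bigr]\le CG(t)\,\tilde E\bigl[e^{\theta\Delta_\delta(t)}-1\,\big|\,N_1\bigr].
\]

Let $M=\max_{s\le\delta_0}(-Y'(s))$. It is shown next that
\begin{equation}\label{eq:M}
\tilde P(\theta M\ge l)\le Ce^{-cl},\qquad l\ge1.
\end{equation}
Given a point at $u\le t$, the mean of $N(t)$ is $U(u)+U(t-u)-1$. Hence, for $j\ge2$, the intensity of $N_j$ at $u$ under $\tilde P$ is $1-\theta(w(u)+w(t-u)-1)+O(\theta^2)$. By \eqref{eq:drift} and \eqref{eq:tay}, $\tilde EY'(s)\ge c\kappa s$ for $s\le\delta_0$. If $\theta M\ge l$, then $Y'-\tilde EY'$ falls below $-c\kappa L$ on $[0,L\wedge\delta_0]$ for some $L=2^kl/b^2$, $k\ge0$.

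Since $E[N(s)^2e^{N(s)}]\le Cs$ for $s\le\delta_0$, a centred increment of $Y'$ over an interval of length $s$ has logarithmic moment generating function at most $Cn\gamma^2s$ for $|\gamma|\le1$. Use the dyadic argument of Lemma \ref{le:mom}, with this bound in place of Bennett's inequality and with $\sum_{j\ge2}N_j$ in place of $A$. An interval of level $i$ exceeds its allowance with probability at most $\exp(-c2^{i/2}b^2L)$. The cells of the last level contribute at most $C\eps^{-1}e^{-c\kappa L}$, where $\kappa L\ge1/\eps$. So the fall has probability at most $Ce^{-cb^2L}$, and summation over $k$ proves \eqref{eq:M}.

Let $\mathcal F_s$ be generated by $N_1$, by $A$ on $[0,s]$ and by the $N_j$ on $[0,s-\iota_j(s)]$. Given $\mathcal F_s$, the unused parts of the $N_j$ are independent. Thus $J(s)=\tilde E[e^{2\theta\Delta_s(t)}|\mathcal F_s]$ is a product of factors $J_j(s)\ge1$, one for each server $j\ge2$. The factor $J_j$ evolves as a martingale while server $j$ is busy. While the server is idle, nothing is revealed about its future, which is a zero--delayed renewal process reweighted by a density at most $2$. The count in the exponent then increases by one whenever that process has a point at $t-s$. The points already counted lie within $\delta$ after it. Therefore $dJ_j(s)\le C\theta U'(t-s)\,ds$, and
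\[
J(s)\exp\Bigl(-C\theta\int_0^s(n-Q^0(u))^+U'(t-u)\,du\Bigr),\qquad s\le\delta,
\]
is a supermartingale that starts at $1$. By \eqref{eq:Y}, $(n-Q^0(u))^+\le M+N_1(\delta)$. The Cauchy--Schwarz inequality and \eqref{eq:M} give, for small $\delta$,
\[
\tilde E[e^{\theta\Delta_\delta(t)}|N_1]\le\tilde E\bigl[e^{C\omega(\delta)\theta(M+N_1(\delta))}\big|N_1\bigr]^{1/2}\le(1+C\omega(\delta))e^{\theta N_1(\delta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
Take $T>\max\mathcal N$ so large that, by Lemma \ref{le:hor}, the epochs $\tau_i>T$ make a minor contribution to \eqref{eq:H}. Fix a small $\delta$. Let $\mathcal B$ be the event that there is $t\le T$ with $Q^0(t-)\ge n+m$ for which either $t\notin\mathcal N$ or $Q^0\le n$ somewhere on $[\delta,t)$.

By part 1 of Lemma \ref{le:var} and compactness of the level sets, there is $c>0$ with the following property. If $x=\Gamma_0(z_{\chi_0+h}-1)$, $h\perp\chi_0$, $\norm h^2/2\le I(a)+c$ and $x(t)\ge a-c$ for some $t\le T$, then $t\in\mathcal N$ and $x\ge c$ on $[\delta,t]$. By Lemma \ref{le:ldp}, $P(\mathcal B)\le e^{-(I(a)+c/2)b^2}$ eventually. As $N_1(T)$ has all moments, H\"older's inequality and \eqref{eq:B} show that $\lambda B\,E[N_1(T)\mathbf 1_{\mathcal B}]$ is minor.

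Let $P^t$ be the Palm law of $N_1$ given a point at $t$. Off $\mathcal B$, each epoch $t\le T$ counted in \eqref{eq:H} is a point of $N_1$ in $\mathcal N$, and no server idles in $[\delta,t)$. By \eqref{eq:Y}, $Y'(t)+\Delta_\delta(t)\ge m$ at such an epoch. Campbell's formula and Lemma \ref{le:fine} give
\[
H(m)\le(1+C\omega(\delta)+o(1))\,\lambda B\int_{\mathcal N}G(t)\,dt+\text{minor terms}.
\]
Conversely, suppose that $N_1(\delta)=0$, that $N_1(T)\le j$ and that $t\in\mathcal N$ is a point of $N_1$ with $Y'(t)\ge m+j$. Then $Q^0(t-)\ge n+m$ by \eqref{eq:Y}. Off $\mathcal B$, server $1$ has not idled before $t$, so $t$ is counted in \eqref{eq:H}. Hence
\[
H(m)\ge(1-o(1))\lambda B\int_{\mathcal N}P^t\bigl(N_1(\delta)=0,\,N_1(T)\le j\bigr)G(t)\,dt-\text{minor terms}.
\]
The Palm probability tends to $1$ uniformly on $\mathcal N$ as $\delta\to0$ and $j\to\infty$. By \eqref{eq:B} and \eqref{eq:tay}, $\lambda B\int_{\mathcal N}G=\eps^{-1}e^{-(1/2+I(a)+o(1))b^2}$, which dominates the minor terms. Therefore
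\begin{equation}\label{eq:Has}
H(m)\sim\lambda B\int_{\mathcal N}G(t)\,dt.
\end{equation}

Fix $\gamma>0$ and let $d=\lfloor\gamma/\eps\rfloor$. As $H(k)-H(k+1)=P(Q_n\ge n+k)$,
\[
H(m)-H(m+d)\le d\,P(Q_n\ge n+m)\le H(m-d)-H(m).
\]
Relation \eqref{eq:Has} applies to $m\pm d$ as well. Since $\partial I_n/\partial m=\theta_n$, \eqref{eq:tay} shows that this replacement multiplies $G(t)$ by $e^{\mp\theta d}(1+o(1))$. Letting $n\to\infty$ and then $\gamma\to0$ gives
\[
P(Q_n\ge n+m)\sim\lambda B\int_{\mathcal N}\frac{e^{-I_n(m,t)}}{\sqrt{2\pi nv(t)}}\,dt.
\]
The rest of the half--line adds $O(e^{-(I(a)+c)b^2})$ to $\int e^{-I_n}v^{-1/2}dt$. On compact sets this follows from \eqref{eq:tay}. For small $t$, the choice $\theta=K\eps$ in \eqref{eq:In} gives $I_n(m,t)\ge b^2(Ka-K^2v(t)/2-o(1))$ with $K$ arbitrary, and $v(t)\ge t$. For large $t$, the Chernoff bound behind \eqref{eq:ben} gives $I_n(m,t)\ge cb^2\ln t$. Now \eqref{eq:asym} follows from \eqref{eq:B}, and the logarithmic asymptotics from \eqref{eq:tay}.
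\end{proof}

\section{Evaluating the asymptotics}\label{sec:eval}

In the range of scalings of \cite{P23}, the service time distribution enters \eqref{eq:asym} only through its renewal function.

\begin{theorem}\label{th:eval}
Let the hypotheses of Theorem \ref{th:asym} hold and let $a_n=m_n/(b_n\sqrt n)$.
\begin{enumerate}
\item If $b_n=o(n^{1/6})$, then
\[
P(Q_n\ge n+m_n)\sim P(\lambda W_n>m_n)\sim\frac{e^{-b_n^2/2}}{2\pi}\int_0^\infty\exp\Bigl(-\frac{b_n^2(a_n+t)^2}{2v(t)}\Bigr)\frac{dt}{\sqrt{v(t)}}\,.
\]
\item Let $\hat Q_n$ correspond to the same arrival rates and to another distribution $\hat F$ that satisfies the hypotheses and dominates $F$ in the convex order. Then, in the entire range of $b_n$,
\[
\limsup_{n\to\infty}\frac{P(Q_n\ge n+m_n)}{P(\hat Q_n\ge n+m_n)}\le1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In part 1, $n\eps^3\to0$, so the formula for $Q_n$ follows from \eqref{eq:asym} and \eqref{eq:tay}. Let $P_k=P(Q_n\ge n+k)$. By \cite{HN}, $P_k=P(\gamma_k\le\lambda W_n)$, where $\gamma_k$ is an independent sum of $k$ unit exponential variables. Let $d=\lfloor\delta/\eps\rfloor$. Then $d/\sqrt m\to\infty$ and $\eps\sqrt m\to0$. By the uniformity in Theorem \ref{th:asym}, $|\ln(P_{m\pm d}/P_m)|\le C\delta+o(1)$, and $P_{m-k}\le Ce^{C\eps k}P_m$ for $0\le k\le2m/3$.

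The inequality $P(\lambda W_n>m)P(\gamma_{m-d}\le m)\le P_{m-d}$ gives the upper bound for $W_n$. Applied at lower levels, it also gives $P(\lambda W_n\ge m-s)\le Ce^{C\eps s}P_m$ for $0\le s\le m/2$. Consequently,
\begin{align*}
P_{m+d}&\le P(\lambda W_n>m)+CP_m\,E\bigl[e^{C\eps(m-\gamma_{m+d})};\,\gamma_{m+d}\le m\bigr]+P(\gamma_{m+d}<m/2)\\
&=P(\lambda W_n>m)+o(P_m),
\end{align*}
because $\gamma_{m+d}$ has a sub--Gaussian lower tail with variance $m+d$. It remains to let $\delta\to0$.

For part 2, note that $E(N(t)-j)^+=E(t-S_j)^+$ for all integers $j\ge0$. So $N(t)$ is dominated by $\hat N(t)$ in the convex order, which implies that $I_n\ge\hat I_n$, $v\le\hat v$ and $I\ge\hat I$. If $I(a)>\hat I(a)$, the ratio tends to $0$. Otherwise $v=\hat v$ on $\mathcal T$. The integral in \eqref{eq:asym} concentrates on arbitrarily small neighbourhoods of $\mathcal T$, where $\hat v/v$ is close to $1$.
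\end{proof}

\begin{remark}
For one server, monotonicity in the convex order is Stoyan's theorem \cite{St}. It can fail for several servers and renewal arrivals, see Whitt \cite{Wh}. Part 2 is an asymptotic statement, and nothing is claimed for fixed $n$.
\end{remark}

\begin{remark}
For exponential service times, $v(t)=2t$, and the expression in part 1 equals $e^{-b_n^2(1/2+a_n)}/(b_n\sqrt{2\pi})$, in agreement with Erlang's delay formula. If the service times are bounded away from zero, then $v(t)=2t-t^2$ near the origin. For all small $a$ the minimiser in \eqref{eq:I} is then $a/(1+a)$ and the exponent is $(1+a)^2/2$, whatever the other features of $F$.
\end{remark}

\appendix

\section{A nonlinear renewal equation}\label{app:ren}

For a locally bounded Borel function $\xi$, the equation
\[
x(t)=\xi(t)+\int_0^{t-t_0}x(t-s)^+\,dF(s),\qquad t\ge t_0,
\]
has a unique locally bounded solution $x=\Gamma_{t_0}\xi$. It is obtained by Picard iterations, which converge because $\sum_jP(S_j\le t-t_0)<\infty$, cf.\ \cite[Appendix B]{PR}.

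\begin{lemma}\label{le:stop}
One has
\[
\Gamma_{t_0}\xi(t)=\max_\sigma E\sum_{0\le j<\sigma}\xi(t-S_j),
\]
the maximum being over the stopping times $\sigma\ge1$ of $(S_j)$ with $t-S_{\sigma-1}\ge t_0$. In particular, $\Gamma_{t_0}\xi$ is nondecreasing in $\xi$, nonincreasing in $t_0$, and Lipschitz in $\xi$ on $[t_0,t]$ with constant $U(t-t_0)$.
\end{lemma}

\begin{proof}
For any such $\sigma$, the equation gives $x(t)\ge\xi(t)+E[x(t-S_1);\,\sigma>1]$. Iterate this inequality. The remainder vanishes because $P(S_j\le t-t_0)\to0$. Equality holds at every step if $\sigma$ is the first $j\ge1$ for which $t-S_j<t_0$ or $x(t-S_j)\le0$.
\end{proof}

\section{A moment bound}

\begin{lemma}\label{le:mom}
Under the hypotheses of Theorem \ref{th:asym}, the bound \eqref{eq:mom} holds for some $c$ and $C$ and all large $n$.
\end{lemma}

\begin{proof}
By \cite[Corollary 1 and Proposition 1]{GG}, the full start system can be coupled with a copy of $Y$ in such a way that $Q^0(t)-n\le\sup_{0\le s\le t}(Y(t)-Y(s))$ for all $t$. The stationary system is the long time limit of the full start system. So, with $Y$ extended to $\R$ with stationary increments, it suffices to prove that
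\begin{equation}\label{eq:tail}
P\Bigl(\sup_{t\in[0,1],\ s\le t}(Y(t)-Y(s))\ge\kappa L\Bigr)\le CL^{-cb^2},\qquad L\ge2.
\end{equation}

Let $\bar Y(t)=Y(t)+\kappa t$. Its increment over an interval of length $s$ is a centred Poisson variable plus $n$ independent centred variables bounded above by $s$. The total variance is at most $Cns$. By Bennett's inequality \cite{Be}, the increment exceeds $x$ with probability at most
\begin{equation}\label{eq:ben}
\exp\Bigl(-\frac{x}{2(s\vee1)}\ln\Bigl(1+\frac{(s\vee1)x}{Cns}\Bigr)\Bigr).
\end{equation}
Split an interval of length $L$ dyadically, down to the level $i_0$ with $C_0/\eps\le2^{i_0}<2C_0/\eps$. Give each interval of level $i$ the allowance $x=c_02^{-i/4}\kappa L$. If $2^{-i}L\ge1$, the inequality $\ln(1+\gamma y)\ge\gamma\ln(1+y)$, $0\le\gamma\le1$, bounds \eqref{eq:ben} by $\exp(-c2^{i/2}b^2\ln L)$. If $2^{-i}L<1$, then \eqref{eq:ben} is at most $\exp(-c2^{i/2}b^2L)$, because $\eps2^{3i/4}$ is bounded. Also, with probability at least $1-C\eps^{-1}e^{-c\kappa L}$, no cell of level $i_0$ has more than $2\kappa L/C_0$ arrivals.

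Any subinterval is a union of at most two dyadic intervals of each level and of parts of two cells. On a part of a cell, $Y$ increases only through arrivals. Taking $c_0$ small and $C_0$ large, all increments of $\bar Y$ within the interval are less than $\kappa L/2$, except with probability $CL^{-cb^2}$. On the event in \eqref{eq:tail}, this fails for one of the intervals $[1-2^kL,1]$, $k\ge0$, with $2^kL$ in place of $L$. Summation over $k$ proves \eqref{eq:tail}.
\end{proof}

\end{document}
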